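# Classifying the Complexity of Manipulating Elections with Few Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract**

With a fixed number of candidates and weighted voters, coalitional manipulation is $\mathcal{NP}$-complete for some voting protocols and easy for others. We give one criterion for all generalized scoring rules, a class that contains nearly every protocol in use. The criterion is geometric and decidable. When it holds, manipulation takes time polynomial in the input length and in the ratio of the largest colluder weight to the smallest. When it fails, manipulation is $\mathcal{NP}$-complete even if that ratio is at most 2. This is a complete dichotomy for coalitions whose weights are polynomially related. We then classify the same protocols in the average case, with independent votes and random high-precision weights. Assuming that lattice problems are hard in the worst case, we determine the limiting success probability of the best polynomial-time manipulator. Existing manipulations are hard to find on a constant fraction of instances exactly when the coalition can be forced to rely on an exact tie. This never happens in Borda, Maximin or STV. It does happen in the Copeland protocol with four candidates and uniformly random votes.

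## 1. Introduction

Agents that must agree on a plan, an allocation or a leader often do so by voting. The result is meaningful only if the ballots reflect the agents' preferences. Yet every nondictatorial protocol with three or more possible winners sometimes rewards a false ballot (Gibbard 1973; Satterthwaite 1975). One response is to choose a protocol in which such a ballot is computationally hard to find (Bartholdi, Tovey, & Trick 1989).

Conitzer and Sandholm (2002) showed that this does not require many candidates. For a coalition of weighted voters, electing a given candidate is $\mathcal{NP}$-complete in Borda and STV with three candidates, and in Copeland and Maximin with four. In the Cup protocol it is easy. Their work raises two questions.

The first is *which protocols are hard*. Hemaspaandra and Hemaspaandra (2007) answered it for positional scoring protocols. Other protocols have been settled individually (Conitzer, Sandholm, & Lang 2007; Faliszewski, Hemaspaandra, & Schnoor 2008; Gaspers *et al.* 2013; Hemaspaandra, Lavaee, & Menton 2013). We know of no earlier criterion that covers scoring, elimination and pairwise protocols together.

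The second, which Conitzer and Sandholm posed as future work, is *whether the hardness holds on average*. The evidence has been largely negative (Conitzer & Sandholm 2006; Procaccia & Rosenschein 2007; Friedgut *et al.* 2011; Walsh 2011; Mossel & Rácz 2015). For generalized scoring rules with $N$ independent votes, the interesting coalitions have size of order $\sqrt N$ (Xia & Conitzer 2008). In that range the probability of manipulability varies smoothly, which has been read as a sign of tractability (Mossel, Procaccia, & Rácz 2013). Elkind and Lipmaa (2005) obtained cryptographic hardness, but by building a one-way function into the protocol.

We address both questions for all generalized scoring rules. In the worst case, what matters is whether a coalition that can win by dividing its weight can also win by a division that leaves room for error. Section 3 proves the resulting dichotomy. Its easy side assumes that the colluders' weights are within a polynomial factor of one another, though they may have any number of digits. Section 4 applies the criterion and shows that this assumption cannot be dropped.

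On average, what matters is exact ties. Section 5 shows that an efficient coalition can achieve what a perfectly divisible coalition can achieve without a tie, and nothing more. To our knowledge, this gives the first proof from a standard assumption that an unmodified protocol with few candidates is hard to manipulate on a constant fraction of uniformly random elections.

## 2. Voting protocols and manipulation goals

There are $d$ possible ballots, with $d=m!$ if voters rank $m$ candidates. A *tally* is a vector $x\in\mathbb R^d_{\ge0}$ giving the total weight on each ballot. We write $\mathrm{tot}(x)$ for the sum of the coordinates and $\mathrm{supp}(x)$ for the set of nonzero coordinates. The unit vectors are $e_i$, and $1_B=\sum_{i\in B}e_i$.

**Definition 1** *A* linear goal *is a set $W$ of tallies, together with a finite set $\mathcal L$ of nonzero integer linear forms, such that whether $x\in W$ depends only on the signs ($+$, $0$ or $-$) of $L(x)$ for $L\in\mathcal L$.*

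In a *generalized scoring rule*, each ballot contributes a vector of scores, which we take to be rational, and the winner depends only on how the score totals compare (Xia & Conitzer 2008). Examples include all positional scoring protocols, STV, Copeland, Maximin, Cup, Bucklin, Kemeny, Schulze and ranked pairs.

For every such rule, the constructive goal "$p$ wins" and the destructive goal "$p$ does not win" are linear. So is "$p$ wins with probability above $r$" when one of finitely many such rules is drawn at random. The general results allow any treatment of ties that fits Definition 1. In examples, ties are broken against the coalition, except that Copeland scores a pairwise win, tie and loss as $1$, $0$ and $-1$.

**Definition 2** MANIPULATION($W$). *We are given the tally $s$ of the other voters and positive weights $w_1,\dots,w_t$ of the colluders, all in binary. An* assignment *$\sigma$ gives each colluder a ballot, and its* load *is $x=\sum_jw_je_{\sigma(j)}$. We are asked whether some assignment is* successful*, meaning $s+x\in W$. The* spread *of the instance is $\rho=\max_jw_j/\min_jw_j$.*

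The problem is in $\mathcal{NP}$. Since $W$ is invariant under positive scaling, rational and integer inputs are equivalent. Throughout, $W$ is fixed, constants may depend on it, and $\Lambda\ge1$ is an upper bound on all $|L(e_i)|$.

We use one standard fact. By Fourier–Motzkin elimination, a set defined by a first-order formula in rational linear inequalities over the reals is *semilinear*: it is a finite union of sets, each defined by finitely many strict or weak rational linear inequalities. Sentences of this kind are decidable.

## 3. Worst-case complexity of coalitional manipulation

A *split* is a vector $y\in\mathbb R^d_{\ge0}$, thought of as the load of a perfectly divisible coalition. It *wins at $s$* if $s+y\in W$. It has *slack $r$ at $s$* if its nonzero coordinates are at least $r$, and $y+u$ wins at $s$ whenever
$$\mathrm{supp}(u)\subseteq\mathrm{supp}(y),\qquad \mathrm{tot}(u)=0,\qquad \|u\|_\infty\le r.$$

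**Definition 3** *A linear goal is* tolerant *if there is $\delta>0$ with the following property. For every tally $s$ and nonempty ballot set $B$ such that $1_B$ wins at $s$, some split $y$ with $\mathrm{tot}(y)=|B|$ and $\mathrm{supp}(y)\supseteq B$ has slack $\delta$ at $s$. Otherwise the goal is* brittle*.*

For example, electing $p$ under plurality is tolerant. If every ballot in $B$ ranks $p$ first, take $y=1_B$. If not, move half of each part to a ballot that does.

**Theorem 1** *Let $W$ be a linear goal.*

1. *If $W$ is tolerant, MANIPULATION($W$) can be solved in time polynomial in the input length and $\rho$.*
2. *If $W$ is brittle, MANIPULATION($W$) is $\mathcal{NP}$-complete even for $\rho\le2$.*

*It is decidable which case holds. In particular, under any polynomial bound on the spread that is at least 2, the problem is in $\mathcal P$ or $\mathcal{NP}$-complete.*

Decidability holds because Definition 3 is a first-order sentence in linear inequalities. The next two subsections prove the two cases.

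### 3.1. Tolerant goals

We need to turn a split into an assignment. Rounding divisible manipulations has been used for approximation (Xia, Conitzer, & Procaccia 2010), and treating large and small items separately is standard in scheduling. Tolerance will make the rounding exact.

**Lemma 1** *Let $0<u_1\le\dots\le u_n$ have partial sums $S_j=u_1+\dots+u_j$, and suppose $u_j\le\max(\theta,S_j/d)$ for all $j$, where $\theta>0$. Given a split $y$ of total $S_n$, we can compute an assignment of these weights whose load $x$ satisfies $\mathrm{supp}(x)\subseteq\mathrm{supp}(y)$ and $\|x-y\|_\infty\le d\theta$.*

**Proof**: The *room* on ballot $i$ is $y_i$ minus its current load. Place $u_n,\dots,u_1$ in turn on a ballot with the most room. Just before $u_j$ is placed the rooms sum to $S_j$, so the chosen ballot has room at least $S_j/d>0$. It therefore lies in $\mathrm{supp}(y)$, and its room afterwards is at least $-\theta$. The final rooms are all at least $-\theta$ and sum to zero, so each has absolute value at most $d\theta$. ■

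The next theorem implies part 1 of Theorem 1. It also shows that the coalition can prepare its options before seeing any other vote.

**Theorem 2** *Let $W$ be tolerant. From the weights alone one can compute a list of $(2t\rho)^{O(1)}$ assignments, in time polynomial in the input length and $\rho$, such that for every $s$ the list contains a successful assignment if one exists.*

**Proof**: Let $C=\lceil3d/\delta\rceil$. Scan the colluders by increasing weight and cut them into *blocks*. If the current block has first weight $\omega$ and total so far $S$, the next weight $u$ joins it when
$$u\le\max\bigl(2\omega,\ (S-dC\omega)/d\bigr).\tag{1}$$
Otherwise $u$ starts a new block.

For a block with first weight $\omega$ and final total $S$, list all assignments of the following form.

- Choose a set $F$ of its colluders, of total weight at most $dC\omega$, and give them any ballots.
- If other colluders remain, choose a split $y'$ of their total weight in which all coordinates but at most one are multiples of $\omega$. Assign them by Lemma 1 with target $y'$ and $\theta=2\omega$.

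The lemma applies by (1), since removing $F$ lowers each partial sum by at most $dC\omega$. The block has at most $S/\omega$ members and $|F|\le dC$. So its list has at most
$$(dS/\omega+1)^{dC}\cdot d\,(S/\omega+1)^{d-1}\le(2S/\omega)^c$$
entries, for a constant $c$. The full list is the product of the blocks' lists.

Let block $\ell$ have first weight $\omega_\ell$ and total $S_\ell$. If it is not the last block, then $\omega_{\ell+1}$ violates (1). Hence $\omega_{\ell+1}>2\omega_\ell$ and $S_\ell<d\omega_{\ell+1}+dC\omega_\ell$, which give $2S_\ell/\omega_\ell\le(\omega_{\ell+1}/\omega_\ell)^{c'}$ for a constant $c'$. These ratios telescope. For the last block, $S_\ell/\omega_\ell\le t\rho$. So the full list has at most $\rho^{cc'}(2t\rho)^c$ entries.

It remains to show that a successful assignment can be changed on any one block to a listed assignment and stay successful. Doing so for each block in turn proves the theorem.

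Let $B$ be the set of ballots that receive weight at least $C\omega$ from the block, and let $F$ be the block's colluders on other ballots. They weigh at most $dC\omega$, and we keep their ballots. If $B$ is empty we are done. Otherwise let $x$ be the load of the rest of the block, and let $s'$ be the tally of everyone else. Then $1_B$ wins at the tally $(s'+x-C\omega1_B)/(C\omega)$. Let $y$ be the split that tolerance provides there. Since $\mathrm{supp}(y)\supseteq B$, the split
$$y^*=x-C\omega1_B+C\omega y$$
has the same support as $y$. It therefore has slack $\delta C\omega\ge3d\omega$ at $s'$, and its total equals that of $x$.

Round all but one of the nonzero coordinates of $y^*$ down to multiples of $\omega$, and add the difference to the remaining one. This gives an allowed target $y'$ within $d\omega$ of $y^*$. Lemma 1 produces a load within $2d\omega$ of $y'$ and supported in $\mathrm{supp}(y^*)$. That load wins at $s'$. ■

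### 3.2. Brittle goals

We first show that every brittle goal can force the coalition to satisfy one linear equation to arbitrary precision. Call $L$ *constant on $B$* if the numbers $L(e_i)$, $i\in B$, are all equal.

**Definition 4** *Let $L\in\mathcal L$ be nonconstant on $B$. A tally $s$ is an* $\varepsilon$-pinch *for $(B,L)$ if $1_B$ wins at $s$, and every split $y$ of total $|B|$ that wins at $s$ and has no coordinate in $(0,\varepsilon)$ satisfies*
$$\mathrm{supp}(y)\subseteq B\quad\text{and}\quad|L(y)-L(1_B)|<\varepsilon.\tag{2}$$

**Lemma 2** *If $W$ is brittle, some pair $(B,L)$ has an $\varepsilon$-pinch for every $\varepsilon>0$. Given a rational $\varepsilon$ in binary, a rational $\varepsilon$-pinch can be computed in polynomial time.*

**Proof**: An $\varepsilon$-pinch is also a pinch for every larger $\varepsilon$, and there are finitely many pairs. So if the first claim fails, there is one $\varepsilon\in(0,1)$ for which no pair has a pinch. We deduce that $W$ is tolerant.

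Let $1_{B_0}$ win at $s$. Put $r_0=1$ and $r_{\ell+1}=\varepsilon r_\ell/(8d\Lambda)$. Starting from $x=1_{B_0}$ and $\mathcal G=\emptyset$, we maintain a split $x$ and a set $\mathcal G\subseteq\mathcal L$ such that after $\ell$ steps:

- $x$ wins at $s$, has total $|B_0|$, and has support containing $B_0$;
- every nonzero coordinate of $x$ is at least $r_\ell$;
- $|L(s+x)|\ge r_\ell$ for every $L\in\mathcal G$.

Let $B=\mathrm{supp}(x)$, and suppose some $L\notin\mathcal G$ is nonconstant on $B$. If $|L(s+x)|\ge r_{\ell+1}$, add $L$ to $\mathcal G$.

Otherwise put $D=r_\ell/(4d\Lambda)$, so that $\varepsilon D=2r_{\ell+1}$. The split $1_B$ wins at the tally $(s+x-D1_B)/D$, which is not a pinch. So some $y$ of total $|B|$ wins there, has no coordinate in $(0,\varepsilon)$, and violates (2). Replace $x$ by $x+D(y-1_B)$, which wins at $s$. Its coordinates in $B$ are at least $r_\ell-D$, and any new nonzero coordinate is at least $\varepsilon D$. Each form changes by at most $2d\Lambda D=r_\ell/2$. Thus the three conditions hold with $r_{\ell+1}$. Moreover, either the support has grown, or $L$ has changed by at least $2r_{\ell+1}$ and can be added to $\mathcal G$.

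Each step enlarges the support or $\mathcal G$, so the process stops within $J=d+|\mathcal L|$ steps. At that point every form outside $\mathcal G$ is constant on $\mathrm{supp}(x)$. Consider a perturbation of total zero, supported in $\mathrm{supp}(x)$, with entries at most $\delta=r_J/(2d\Lambda)$ in absolute value. It leaves the forms outside $\mathcal G$ unchanged and preserves the signs of those in $\mathcal G$. So $x$ has slack $\delta$. Since $\delta$ does not depend on $s$, the goal is tolerant.

For the second claim, the pairs $(s,\varepsilon)$ such that $s$ is an $\varepsilon$-pinch for $(B,L)$ form a fixed semilinear set. Given $\varepsilon$, we find $s$ by solving a constant number of systems of linear inequalities. ■

A pinch does not confine the colluders to two ballots, so an ordinary PARTITION instance could have unintended solutions. We use a version of subset sum that excludes them. Statements of this kind follow from the PCP theorem (Arora *et al.* 1997). We give a direct proof using the local distributions of Sherali and Adams (1990), in the spirit of Barto and Kozik (2022).

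**Lemma 3** *Fix an integer $q\ge1$. From a 3-CNF formula $\varphi$ one can compute in polynomial time positive integers $a_1,\dots,a_t$, within a factor 2 of each other, and an integer $\tau\in[0,\sum_ja_j]$, such that:*

1. *if $\varphi$ is satisfiable, some subset of the $a_j$ sums to $\tau$;*
2. *if $\sum_jc_ja_j=q\tau$ with all $c_j\in\{0,\dots,q\}$, then $\varphi$ is satisfiable.*

**Proof**: Introduce an unknown $X_{S,\alpha}$ for each set $S$ of at most $q+2$ variables and each truth assignment $\alpha$ to $S$ that falsifies no clause. Require the unknown for $S=\emptyset$ to equal 1. For $|S|\le q+1$ and $v\notin S$, require $X_{S,\alpha}$ to equal the sum of the unknowns $X_{S\cup\{v\},\beta}$ with $\beta$ extending $\alpha$. A satisfying assignment gives a $0/1$ solution.

Conversely, suppose there is a nonnegative solution in multiples of $1/q$. It defines probability distributions $\mu_S$ with consistent marginals, each with at most $q$ atoms. Start from $S=\emptyset$, and keep adding a variable while some variable increases the number of atoms. This stops with $|S|\le q-1$. Fix an atom $\alpha$ of $\mu_S$. For each $v\notin S$, it extends to exactly one atom of $\mu_{S\cup\{v\}}$, and this defines a truth assignment to all variables. For a clause on the variable set $K$, extend $\alpha$ to an atom of $\mu_{S\cup K}$. By consistency, that atom agrees with our truth assignment. So the clause is satisfied.

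Now add a complement $\bar X$ for each unknown $X$, with the equation $X+\bar X=1$. Let $t$ be the resulting number of unknowns. Every $0/1$ solution has exactly $t/2$ ones. Write the equations as $\sum_jA_{\ell j}X_j=b_\ell$ for $0\le\ell<r$, with $A_{\ell j}\in\{-1,0,1\}$ and $b_\ell\in\{0,1\}$. With $G=8qt$, set
$$a_j=G^r+\sum_\ell A_{\ell j}G^\ell,\qquad\tau=\frac t2G^r+\sum_\ell b_\ell G^\ell.$$
Each $a_j$ lies in $[\frac34G^r,\frac54G^r]$, and $0\le\tau\le(\frac t2+\frac14)G^r\le\sum_ja_j$. Claim 1 is immediate.

For claim 2, each integer $\sum_jA_{\ell j}c_j-qb_\ell$ has absolute value below $G$. Reading $\sum_jc_ja_j=q\tau$ modulo $G,G^2,\dots,G^r$ shows that they all vanish. So $X_j=c_j/q$ is a solution, and $\varphi$ is satisfiable. ■

**Proof of Theorem 1, part 2**: Take $(B,L)$ from Lemma 2. Let $i^+$ and $i^-$ maximize and minimize $L(e_i)$ over $B$, and let $q=L(e_{i^+})-L(e_{i^-})\ge1$. Apply Lemma 3 to $\varphi$. Put $A=\sum_ja_j$ and $\varepsilon=1/(2A)$, and compute an $\varepsilon$-pinch $s$. Give the colluders the weights $\varepsilon a_j$, and give the other voters the tally $s+g$, where
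$$g=1_B-\varepsilon\tau e_{i^+}-\varepsilon(A-\tau)e_{i^-}.$$
The coordinates of $g$ in $B$ are at least $1/2$, and the spread is at most 2.

If $\varphi$ is satisfiable, a subset summing to $\tau$ votes $i^+$ and the rest vote $i^-$. The final tally is $s+1_B\in W$.

Conversely, let $\sigma$ be successful with load $x$. Then $y=g+x$ has total $|B|$, wins at $s$, and has no coordinate in $(0,\varepsilon)$. By (2), every colluder votes in $B$, so $c_j=L(e_{\sigma(j)})-L(e_{i^-})$ lies in $\{0,\dots,q\}$. Also by (2),
$$L(y)-L(1_B)=\varepsilon\Bigl(\sum_jc_ja_j-q\tau\Bigr)$$
has absolute value below $\varepsilon$. The integer in parentheses is therefore zero, and $\varphi$ is satisfiable. ■

## 4. Applying the criterion

### 4.1. Common protocols

Brittleness can often be read off near a single tally.

**Theorem 3** *Let $z$ be a tally with all coordinates positive, and let $L_1,\dots,L_r$ be linear forms vanishing at $z$. Suppose that near $z$ the goal $W$ coincides with a nonempty set $K$ defined by one condition $L_\ell>0$ or $L_\ell\ge0$ for each $\ell$. If no single ballot maximizes all the $L_\ell$, then $W$ is brittle.*

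**Proof**: Let $P_i=(L_1(e_i),\dots,L_r(e_i))$. Suppose that for every strictly positive $\lambda\in\mathbb R^r$, only one of the distinct vectors $P_i$ maximized $\lambda\cdot P_i$. That vector would be locally constant in $\lambda$, hence constant, and so would maximize every coordinate. Therefore, for some strictly positive $\lambda$, there are two maximizing ballots $i,i'$ with $P_i\ne P_{i'}$. Let $B=\{i,i'\}$.

Fix $u\in K$ and a large $R$. For small $\eta>0$ put $s=Rz+\eta u-1_B$. Then $s$ is a tally, and a split $y$ of total 2 wins at $s$ exactly when $s+y\in K$. In particular $1_B$ wins. Every winning $y$ satisfies $L_\ell(s+y)\ge0$ for all $\ell$, and
$$\sum_\ell\lambda_\ell L_\ell(s+y)\le\sum_\ell\lambda_\ell L_\ell(s+1_B)=O(\eta).$$
So each $L_\ell(s+y)$ is $O(\eta)$. If $y$ has slack $\delta$ and its support contains $B$, then $y+\delta(e_i-e_{i'})$ is also a winning split. Hence $\delta\|P_i-P_{i'}\|=O(\eta)$, and no $\delta>0$ works for all $\eta$. ■

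Let $\mathbf 1$ be the tally with one copy of every ranking. The following goals of electing $p$ are brittle. Their hardness is known, and it now follows from one argument, with spread at most 2.

- *Scoring protocols* with scores $\alpha_1\ge\dots\ge\alpha_m$ and $\alpha_2>\alpha_m$. Take $z=\mathbf 1$, and let the forms be $p$'s leads over its rivals. No ballot maximizes all the leads.
- *STV with three candidates.* Add $(p,a,b)$, $(a,b,p)$ and $(b,p,a)$ to $\mathbf 1$. Nearby, $p$ wins exactly when both $a$ and $p$ have more first places than $b$. No ballot maximizes both differences.
- *Maximin with four candidates.* For each rotation of $(a,b,c)$, add to $\mathbf 1$ one vote with $p$ placed first and two with $p$ placed last. Nearby, $p$ wins exactly when each of its pairwise scores exceeds those of $a$ against $c$, $b$ against $a$, and $c$ against $b$. A ballot maximizing all nine differences would be cyclic.
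- *Copeland with four candidates.* Following Conitzer and Sandholm (2002), add to $\mathbf 1$ two votes each of $(p,a,b,c)$ and $(c,p,b,a)$, and one each of $(a,b,c,p)$ and $(b,a,c,p)$. Then $p$ beats $a$ and $b$, both of these beat $c$, and $c$ beats $p$. Nearby, $p$ wins exactly when the margin $L$ of $a$ over $b$ is zero, that is, when $L\ge0$ and $-L\ge0$.

The test also handles the Randomized Cup, in which a balanced knockout schedule is drawn uniformly after the votes are cast. Conitzer and Sandholm (2002) introduced the tournament below for the constructive case. As far as we know, the destructive case had not been classified.

**Corollary 1** *In the Randomized Cup with seven candidates, it is $\mathcal{NP}$-complete to decide whether the coalition can raise $p$'s winning probability above a threshold. The same holds for lowering it below a threshold.*

**Proof**: Let $p$ beat $a,b,c$ and lose to $a',b',c'$. Let $a'$ beat $b'$, $b'$ beat $c'$, and $c'$ beat $a'$. Each of $a,b,c$ beats its own primed copy and loses to the other two. There is a positive tally with these outcomes and with zero margins among $a,b,c$ (McGarvey 1953).

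Represent the bye by a dummy $o$ who loses to everyone. A schedule specifies $p$'s first opponent, the pair that supplies its second opponent, and the pairing of the other four. There are $7\cdot15\cdot3=315$ schedules. If all three primed candidates are among the four, one of them reaches the final. So for $p$ to win, the pair must be $\{a,a'\}$, $\{b,b'\}$ or $\{c,c'\}$, with the other two primed candidates among the four.

With the pair $\{a,a'\}$, the pairings that let $p$ win are $(b'c')(bo)$, $(bb')(cc')$, and, if $b$ beats $c$, also $(b'c')(bc)$. By symmetry, $p$ wins with probability $(6+j)/315$, where $j$ counts which of "$a$ beats $b$", "$b$ beats $c$" and "$c$ beats $a$" hold. Probability above $8/315$ means that all three margins are positive. Probability below $7/315$ means that all three are negative. No ballot is cyclic, so Theorem 3 applies to both goals. ■

### 4.2. The role of the spread

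The dependence on $\rho$ in Theorem 1 cannot be removed unless $\mathcal P=\mathcal{NP}$.

**Proposition 1** *There is a tolerant goal on three ballots for which manipulation is $\mathcal{NP}$-complete when the spread is unrestricted.*

**Proof**: Put $X=x_1-x_2$ and $Y=x_3-\mathrm{tot}(x)/3$, and let $W$ be given by $2|Y|\le|X|\le3|Y|$. In the $(X,Y)$ plane this is the union of the lines through the origin with slopes in $\pm[\frac13,\frac12]$.

For $|B|=1$ the tolerance condition is trivial. For $|B|\ge2$, the splits of total $|B|$ correspond to a triangle of fixed size and shape, with edge slopes $0$ and $\pm1$. The split $1_B$ is its center or the midpoint of an edge. If this point wins, it lies on one of the lines above, whose angle with every edge is bounded below. That line contains a segment of fixed length inside the triangle, at a fixed distance from the boundary. One end of the segment is a fixed distance from the origin. Next to that end, the winning part of the triangle contains a disk of fixed radius. So $W$ is tolerant.

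Given a PARTITION instance $k_1,\dots,k_n$ with sum $K$, create for each $j$ a pair of colluders with weights $100^jK$ and $100^jK+k_j$. The other voters put half the coalition's total weight on ballot 3, so that $Y$ equals the coalition's weight on ballot 3.

If every pair is divided between ballots 1 and 2, then $(X,Y)=(\sum_j\pm k_j,0)$, which wins exactly for a partition. Otherwise let $j$ be the heaviest pair not so divided. Then $(X,Y)/(100^jK)$ is within $0.04$, in each coordinate, of $(\pm2,0)$, $(\pm1,1)$ or $(0,2)$. No such point wins. ■

## 5. Average-case complexity of coalitional manipulation

Fix a rational distribution $\pi$ on the ballots with full support, and a rational $\kappa>0$. For a size parameter $k$, let
$$t=k^6,\qquad N=\lceil\kappa t^2\rceil,\qquad M=Q^k,$$
where $Q$ is the least prime that is at least $k^{14}$. These exponents are chosen for convenience.

A *random instance* has $t$ colluders and $N$ other voters. All weights are independent and uniform on $\{1,\dots,M\}$, and the other voters draw their ballots independently from $\pi$. Limits are taken as $k\to\infty$.

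Our lower bound uses the short integer solution (SIS) assumption from lattice cryptography.

**Assumption (SIS)** *Given a uniformly random matrix over $\mathbb Z_Q$ with $k$ rows and polynomially many columns, no probabilistic polynomial-time algorithm finds, with non-negligible probability, a nonzero integer vector of Euclidean length at most $k^{13}$ in its kernel modulo $Q$.*

An algorithm violating this assumption would yield one that approximates the shortest independent vectors problem within a polynomial factor on *every* $k$-dimensional lattice (Ajtai 1996; Micciancio & Regev 2007; Gentry, Peikert, & Vaikuntanathan 2008).

Only the shape of $W$ near $\pi$ matters. Let $\mathcal L_0=\{L\in\mathcal L:L(\pi)=0\}$. Let $W_\pi$ be the set of $u\in\mathbb R^d$ such that $\pi+\eta u\in W$ for all small $\eta>0$. Membership in $W_\pi$ depends only on the signs of the forms in $\mathcal L_0$. Let $\Delta$ be the set of splits of total 1.

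**Definition 5** *Let $Y$ be the set of $v\in\mathbb R^d$ such that $v+y\in W_\pi$ for some $y\in\Delta$. Let $Y^\circ$ be the set of $v$ for which such a $y$ can be chosen with $L(v+y)\ne0$ for all $L\in\mathcal L_0$. The goal* needs ties at $\pi$ *if $Y\setminus Y^\circ$ has nonempty interior.*

Both sets are semilinear, so this condition is decidable. Let $\gamma$ be the centered Gaussian measure with covariance $4\kappa(\mathrm{diag}(\pi)/3-\pi\pi^{\mathsf T}/4)$. This matrix is positive definite by the Cauchy–Schwarz inequality. So $W$ needs ties exactly when $\gamma(Y)>\gamma(Y^\circ)$.

**Theorem 4** *For every linear goal, the following hold on random instances.*

1. *A polynomial-time algorithm that never errs finds a manipulation with probability at least $\gamma(Y^\circ)-o(1)$, and certifies that none exists with probability at least $1-\gamma(Y)-o(1)$.*
2. *Under the SIS assumption, no probabilistic polynomial-time algorithm finds a manipulation with probability more than $\gamma(Y^\circ)+o(1)$.*
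3. *If $W$ needs ties at $\pi$, a manipulation exists with probability at least $\gamma(Y^\circ)+c-o(1)$, for a constant $c>0$.*

*Thus a goal that does not need ties is solved efficiently on almost all instances. Under SIS, if the goal needs ties, every efficient algorithm misses an existing manipulation on a constant fraction of instances.*

### 5.1. What an efficient coalition can achieve

We pass to a Gaussian limit, as Mossel, Procaccia, and Rácz (2013) do for unweighted votes. Let $T$ be the coalition's total weight and $v=(s-\mathbb Es)/T$. Since $T/(tM)\to1/2$ in probability, the central limit theorem shows that the law of $v$ converges to $\gamma$. In particular, $\Pr[v\in U]\to\gamma(U)$ for every semilinear set $U$.

We also have $s/(NM)\to\pi/2$ in probability, and $T=o(NM)$. So with probability $1-o(1)$ the following event $E$ holds:

- $T\ge tM/3$, and every ballot is cast by some non-colluder;
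- for every $L\in\mathcal L\setminus\mathcal L_0$ and every split $x$ of total $T$, the number $L(s+x)$ has the sign of $L(\pi)$ and absolute value at least $T$.

Because $\mathbb Es$ is a multiple of $\pi$, we have $L(s+x)=T\,L(v+x/T)$ for $L\in\mathcal L_0$. Hence on $E$, for every split $x$ of total $T$,
$$s+x\in W\iff v+x/T\in W_\pi.\tag{3}$$

**Proof of Theorem 4, part 1**: The algorithm solves systems of linear inequalities, one for each sign pattern of $W$. If no split of total $T$ wins, it answers no. By (3) this happens whenever $E$ holds and $v\notin Y$.

Otherwise it looks for a winning split $x$ of total $T$ with $|L(s+x)|>d^2\Lambda M$ for all $L\in\mathcal L$, and gives up if there is none. It rounds $x$ by Lemma 1 with $\theta=M$. Rounding changes no sign, so the resulting assignment is successful.

For $0<\eta\le1$, define $Y_\eta$ like $Y^\circ$, but requiring $|L(v+y)|\ge\eta$ for all $L\in\mathcal L_0$. For large $k$, the algorithm succeeds whenever $E$ holds and $v\in Y_\eta$. As $\eta\to0$ the sets $Y_\eta$ increase to $Y^\circ$, which proves the bound. ■

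The link between lattice problems and relations among random integers is well established (Regev 2004; Vafa & Vaikuntanathan 2025). We use a standard argument with carries.

**Proof of Theorem 4, part 2**: Let $n=N+t$. Take an SIS matrix $[A_1\mid A_2]$ in which $A_1$ has $n$ columns and $A_2$ has $k$. With probability $1-o(1)$ the matrix $A_2$ is invertible. Then $A=A_2^{-1}A_1$ is uniform, and $[A\mid I]$ has the same kernel. Read the entries of $A$ as integers in $[0,Q)$. Give voter $j$ the weight $w_j\in\{1,\dots,M\}$ congruent to $\sum_{\ell=0}^{k-1}A_{\ell j}Q^\ell$ modulo $M$, and draw the non-colluders' ballots from $\pi$. This is a random instance, and we run the manipulation algorithm on it.

Suppose that it succeeds with load $x$, that $E$ holds, and that $v\notin Y^\circ$. By (3), $L(s+x)=0$ for some $L\in\mathcal L_0$. Let $c_j$ be the value of $L$ on voter $j$'s ballot, for all $n$ voters. Then $\sum_jc_jw_j=0$ and $|c_j|\le\Lambda$. Also $c\ne0$, because $L\ne0$ and every ballot is cast.

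Put $u_\ell=\sum_jA_{\ell j}c_j$, so that $\sum_\ell u_\ell Q^\ell\equiv0\pmod{Q^k}$. For $0\le\ell\le k$, the carry
$$g_\ell=Q^{-\ell}\sum_{\ell'<\ell}u_{\ell'}Q^{\ell'}$$
is therefore an integer, and $|g_\ell|\le\Lambda n$. Since $u_\ell+g_\ell=Qg_{\ell+1}$, the nonzero vector $(c,g_0,\dots,g_{k-1})$ lies in the kernel of $[A\mid I]$ modulo $Q$. Its length is $O(n\sqrt k)=O(k^{12.5})$, so for large $k$ it solves the SIS instance.

Under the assumption, the algorithm thus succeeds with $v\notin Y^\circ$ only with probability $o(1)$. Finally, $\Pr[v\in Y^\circ]\to\gamma(Y^\circ)$. ■

### 5.2. Manipulations that exist but cannot be found

It remains to show that the ties can actually be achieved. Much sharper results are known for random partitions into two parts (Borgs, Chayes, & Pittel 2001), but the following is enough.

**Lemma 4** *Fix $\eta>0$. With probability $1-o(1)$, every integer vector $x$ with total $T$ and all coordinates at least $\eta T$ is the load of an assignment.*

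**Proof**: Let $h=\lceil\log_2M\rceil$ and $\mu=h(M+1)/2$, and fix an integer $\tau$ with $|\tau-\mu|\le M$. A sum of $h$ weights is symmetric and unimodal about $\mu$ and takes at most $hM$ values. For large $h$ it is at distance at least $M$ from $\mu$ with probability at least $1/2$. So it equals $\tau$ with probability between $1/(2hM)$ and $1/M$.

Take $h$ pairs of weights, and let $Z$ count the ways to pick one weight from each pair with sum $\tau$. Two different picks each use a weight that the other does not, so both succeed with probability at most $M^{-2}$. Using $2^h\ge M$, we get
$$\mathbb EZ\ge\frac{2^h}{2hM},\qquad\mathbb EZ^2\le\frac{2\cdot4^h}{M^2},\qquad\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac1{8h^2}.$$
A *pool* of $2h^5$ weights provides $h^4$ independent trials, which all fail with probability at most $e^{-h^2/8}$. There are at most $2M+1$ values of $\tau$. So with probability $1-o(1)$ each of them is a subset sum of the pool.

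Reserve one pool for each ballot $i<d$. Since $h=O(k\log k)$, the pools weigh less than $\eta T$ in total, with probability $1-o(1)$. For each $i<d$, place unreserved weights on ballot $i$ until the shortfall from $x_i$ is at most $\mu$. These weights do not run out, because they total more than $(1-\eta)T\ge\sum_{i<d}x_i$. The shortfall now lies in $(\mu-M,\mu]$, and we fill it exactly from the pool. All remaining colluders vote $d$. ■

**Proof of Theorem 4, part 3**: The set $W_\pi$ is a finite union of convex cells $C$, each given by a sign pattern of $\mathcal L_0$, and $Y$ is the union of the sets $C-\Delta$. For some cell, the semilinear set $(C-\Delta)\setminus Y^\circ$ has positive measure, and hence an interior point $v_0$. The relative interior of a sum of convex sets is the sum of their relative interiors. So $z_0=v_0+y_0\in C$ for some $y_0\in\Delta$ with all coordinates positive.

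Choose $\eta>0$ and a small cube $U$ around $v_0$, disjoint from $Y^\circ$, such that for $v\in U$ the vector
$$y(v)=z_0-v+\mathrm{tot}(v-v_0)\,\pi$$
has all coordinates at least $2\eta$. Its total is 1.

Let $V$ be the rational subspace cut out by the forms of $\mathcal L_0$ that vanish at $z_0$. Let $R=\mathrm{tot}(s)+T$, and let $H$ be a common denominator of the coordinates of $\pi$. Suppose that $E$ holds, $v\in U$, and $H$ divides $R$.

The point $s+Ty(v)$ equals $Tz_0$ plus a multiple of $\pi$. So it lies in $V$, and its total is $R$. The integer point $R\pi$ also lies in $V$ and has total $R$. The integer points of $V$ with total zero form a lattice of full rank in that rational subspace. Hence some integer point $z\in V$ of total $R$ is within $O(1)$ of $s+Ty(v)$.

Each $L\in\mathcal L_0$ either vanishes at both $z_0$ and $z$, or satisfies $L(z)=T\,L(z_0)+O(1)$ with $L(z_0)\ne0$. For large $k$, the integer vector $x=z-s$ has total $T$ and coordinates at least $\eta T$, and $v+x/T\in C$. By (3) it wins. Outside the exceptional event of Lemma 4, it is the load of an assignment.

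Finally, condition on everything except the weight of one non-colluder. That weight moves $v$ by at most $M/T=o(1)$ and makes $R$ asymptotically uniform modulo $H$. So our suppositions hold with probability $\gamma(U)/H-o(1)$. Adding the manipulations that part 1 finds for $v\in Y^\circ$ proves the claim with $c=\gamma(U)/H$. ■

**Corollary 2** *For every $\pi$, constructive and destructive manipulation of the scoring protocols, Maximin, STV and Cup are solved in polynomial time on almost all random instances. Under SIS, constructive manipulation of Copeland with four candidates is hard on average in two senses.*

1. *With uniformly random votes, every efficient algorithm misses an existing manipulation on a constant fraction of instances.*
2. *For a suitable $\pi$, a constant fraction of instances is manipulable, and every efficient algorithm fails on almost all of them.*

**Proof**: In the first group of protocols, the goal must be met however the ties are broken, and a small perturbation of the tally can only break some ties. So $W$ is open near $\pi$, and $W_\pi$ is open. A form in $\mathcal L_0$ is nonzero and vanishes at $\pi\in\Delta$, so it is not constant on $\Delta$. Any winning $y\in\Delta$ can therefore be perturbed off all the hyperplanes, and $Y=Y^\circ$.

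For Copeland, let $\mathcal L$ consist of the six pairwise margins. They are linearly independent, and each ranges over $[-1,1]$ on $\Delta$. For uniform $\pi$ they all lie in $\mathcal L_0$. Consider the open set of $v$ in which the five strict outcomes of the Copeland example in Section 4.1 hold with margin above 1, and the margin of $a$ over $b$ lies in $(-1,1)$. There the coalition can elect $p$, but only by tying $a$ with $b$. So the goal needs ties, which gives claim 1.

For claim 2, let $\pi$ be proportional to the tally in that example. Then $W_\pi$ is the hyperplane on which $a$ ties $b$. So $Y^\circ$ is empty and $\gamma(Y)>0$. ■

## 6. Conclusions and future research

Two decidable conditions govern the manipulation of generalized scoring rules with few candidates. For polynomially related weights, manipulation is easy when the goal is tolerant and $\mathcal{NP}$-complete otherwise. On random instances, under the SIS assumption, manipulations are hard to find exactly when the goal needs ties. These conditions separate protocols that $\mathcal{NP}$-completeness alone treats alike: the hardness of Borda, Maximin and STV disappears on typical instances, while that of Copeland survives.

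The results have limits. We have not classified tolerant goals when the spread is superpolynomial, and Proposition 1 shows that tolerance is no longer the criterion there. The average-case lower bound is conditional, and concerns finding a manipulation rather than deciding whether one exists. All of the hardness also relies on high-precision weights, since dynamic programming handles weights of polynomial size.

Natural next steps are to treat protocols defined by nonlinear inequalities, and to extend the average-case classification to correlated votes and heavy-tailed weights.
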